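\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}\newcommand{\N}{\mathbb{N}}\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cF}{\mathcal{F}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bP}{\mathbf{P}}\newcommand{\bX}{\mathbf{X}}
\newcommand{\fH}{\mathsf{H}}\newcommand{\fM}{\mathsf{M}}\newcommand{\fW}{\mathsf{W}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\ins}{\mathrm{in}}\newcommand{\out}{\mathrm{out}}

\begin{document}
\title[Finite sections with arbitrary bounded coefficients]
{Finite Section Method for Convolution Type Operators on $L^p(\R)$ with Arbitrary Bounded Coefficients and Discontinuous Symbols}
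\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 65R20; Secondary 45E10, 47B35, 47L80}
\keywords{Finite section method, Fourier multiplier, limit operator, homogenization, almost periodic function}

\begin{abstract}
We prove a stability criterion for the sequence algebra on $L^p(\R)$, $1<p<\infty$, generated by the finite section projections, all multiplications by bounded functions, and convolutions with symbols generated by piecewise continuous functions and functions of vanishing mean oscillation. The criterion involves limit operators at all scales. For Weyl almost periodic coefficients two scales suffice, and we compute the homogenized operators. For Besicovitch almost periodic coefficients two scales do not suffice.
\end{abstract}
\maketitle

\section{Introduction}
Fix $1<p<\infty$, put $q:=p/(p-1)$, and let $X:=L^p(\R,\C^N)$, where $\C^N$ carries the $\ell^p$ norm. Convolution type operators on $X$ are built from multiplications $aI$ by \emph{coefficients} $a$ and convolutions
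\[
W^0(b):=F^{-1}bF,\qquad (Ff)(\xi):=(2\pi)^{-1/2}\int_\R e^{i\xi x}f(x)\,dx,
\]
with \emph{symbols} $b$. Let $P_\tau:=\chi_{(-\tau,\tau)}I$ and $Q_\tau:=I-P_\tau$. A bounded family (``sequence'') $\bA=(A_\tau)_{\tau>0}$ is \emph{stable} if, for large $\tau$, the inverses $A_\tau^{-1}$ exist and are uniformly bounded. By Polski's theorem, applicability of the finite section method to $A$ amounts to the invertibility of $A$ together with the stability of $(P_\tau AP_\tau+Q_\tau)$.

Piecewise continuous ($PC$) coefficients and symbols were treated by Roch, Santos, and Silbermann \cite{RSS97,RSS10}. Karlovich, Mascarenhas, and Santos \cite{KMS} added slowly oscillating ($SO$) symbols; their proof has a gap for $p\ne2$ \cite{Err}. The most general result on $L^p(\R)$ for symbols with jumps that we know of is due to Mascarenhas, Santos, and Seidel \cite{MSS17}. It admits symbols in $[PC,SO,AP,BUC]_p$, but the coefficients must lie in $[PC,SO,L_0^\infty]$, which excludes even $\cos x$. Their theory of quasi-banded operators \cite{MSS14} is not tied to such coefficients, but it excludes the Cauchy singular integral operator. For operator-valued piecewise quasicontinuous symbols in a discrete Hilbert space setting, see \cite{EZ} and the references there.

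Our purpose is to remove every restriction on the coefficients. The symbols will belong to $[PC,VMO]_p$, which contains the class of \cite{MSS17} and the piecewise quasicontinuous multipliers. There are three results.

Theorem~\ref{th:main} allows arbitrary $L^\infty$ coefficients. It says that a sequence is stable if and only if its local operators, taken at all scales around the points $\pm\tau$, are invertible. No uniform bound on their inverses is required. For finite sums of products with symbols as in \cite{KMS} having finitely many jumps, the local operators can be replaced by ordinary matrix convolution type operators $\beta I+W^0(b)\gamma I$ on $L^p(\R)$.

Theorem~\ref{th:weyl} concerns coefficients generated by $PC$, $SO$, and bounded Weyl almost periodic functions. Here, as in \cite{KMS,MSS17}, only the scales $1$ and $\tau$ matter, and the operators at the scale $\tau$ are explicit.

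Theorem~\ref{th:sharp} shows that this two-scale criterion fails in the next classical class, that of Besicovitch. In particular, the known criteria do not extend as they stand to $L^\infty$.

For general elements of the closed algebra with arbitrary coefficients, our local operators act on subspaces of an ultrapower, and we do not identify them further. The flip operator and approximation numbers, also studied in \cite{MSS17}, are not considered.

The proof consists of the following steps.
\begin{enumerate}
\item \textbf{Algebraization}: rescaled sequences are regarded as operators on an ultrapower of $X$. For the use of ultrafilters in limit operator theory, compare \cite{SW}.
\item \textbf{Localization}: all our operators turn out to be band-dominated with respect to the \emph{logarithm} of the distance from any point. The nested support argument of Lindner and Seidel \cite{LS} then replaces the Allan--Douglas principle.
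\item \textbf{Identification}: at each scale the oscillations of the coefficients are averaged out. We adapt the ideas of $H$-convergence \cite{MT} and two-scale convergence \cite{Ng,Al}.
\end{enumerate}

Section~\ref{s:sym} contains the required facts on multipliers. Steps (1) and (2) occupy Sections~\ref{s:alg} and~\ref{s:loc}. Step (3) is carried out in Section~\ref{s:eff} for arbitrary coefficients and in Section~\ref{s:hom} for almost periodic ones. The main results and their applications are in Section~\ref{s:main}.

\section{Fourier multipliers generated by $PC$ and $VMO$}\label{s:sym}
\subsection{Function algebras and sequence algebras}
As usual, $AP$, $BUC$, and $L_0^\infty$ consist of the Bohr almost periodic functions, the bounded uniformly continuous functions, and the bounded functions vanishing at infinity. A bounded continuous function is in $SO$ if its oscillation on $[-2x,-x]\cup[x,2x]$ tends to zero as $x\to\infty$. Square brackets around function classes denote the closed subalgebra of $L^\infty$ they generate.

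Let $VMO$ be the algebra of \emph{bounded} functions whose mean oscillation over an interval $J$ tends to zero as $|J|\to0$, uniformly in the position of $J$. Let $QC$ consist of the bounded functions that can be approximated by $C_c^\infty(\R)$ in the $BMO$ seminorm. By \cite{Sa}, translation is $BMO$-continuous on $VMO$, and $QC$ is the usual algebra of quasicontinuous functions. One has $SO\subset QC\subset VMO$. Moreover, $VMO$ contains $BUC$ and the functions slowly oscillating at finite points that occur in \cite{MSS17}.

Let $\cM_p$ be the algebra of Fourier multipliers on $L^p(\R)$. Following \cite{MSS17}, for a closed algebra $\mathfrak b\subset L^\infty$ we put $\mathfrak b_2:=\mathfrak b$. For $p\ne2$, we let $\mathfrak b_p$ be the closure in $\cM_p$ of the set of $b\in\mathfrak b$ lying in some $\cM_s$ with $p$ strictly between $2$ and $s$. The symbols of \cite{KMS} belong to $[PC,QC]_p$.

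For $\mathfrak a\subset L^\infty$, let $\cA(\mathfrak a)$ be the closed algebra, in the norm $\sup_\tau\|A_\tau\|$, generated by
\[
\bP:=(P_\tau),\qquad (aI)\quad(a\in\mathfrak a^{N\times N}),\qquad (W^0(b))\quad(b\in[PC,VMO]_p).
\]
Put $\cA:=\cA(L^\infty)$, and let $\cA'$ be the subalgebra obtained by allowing only $b\in[PC,QC]_p$. The adjoint sequence $\bA^*$ belongs to the corresponding algebra for $q$. For $\bA\in\cA$, the operators $A_\tau$ have a *-strong limit $\fW_0(\bA)$ as $\tau\to\infty$.

We use the isometries
\[
(V_cf)(x)=f(x-c),\quad (Z_rf)(x)=r^{-1/p}f(x/r),\quad (U_\eta f)(x)=e^{i\eta x}f(x).
\]
Let $\chi_\pm$ be the characteristic functions of $\R_\pm$, and let $S$ be the Cauchy singular integral operator. Then $P_\R:=(I+S)/2=W^0(\chi_-)$, $Q_\R:=(I-S)/2=W^0(\chi_+)$, and
\begin{equation}\label{eq:jump}
W^0(\chi_{(\eta,\infty)})=U_\eta^{-1}Q_\R U_\eta .
\end{equation}
The compressions of $P_\R,Q_\R$ to an interval $J$ are denoted by $P_J,Q_J$. A free ultrafilter $\cU$ on $\N$ is fixed throughout.

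\subsection{Commutators and strong limits}
We need the Coifman--Rochberg--Weiss inequality \cite{CRW,Gr}: if $T$ is a Calder\'on--Zygmund operator, then on $L^2$
\begin{equation}\label{eq:CRW}
\|[T,cI]\|\le C\|c\|_{BMO},
\end{equation}
where $C$ depends only on the norm and the kernel constants of $T$.

\begin{lemma}\label{le:comm}
Let the functions $m_k$ be smooth on $\R\setminus\{0\}$, with $\sup_{k,x}|x^jm_k^{(j)}(x)|<\infty$ for each $j\ge0$. Then $\|[m_kI,W^0(b)]\|\to0$ in each of the following cases:
\begin{enumerate}
\item[(a)] $b\in VMO_p$ and the Lipschitz constants of $m_k$ tend to zero;
\item[(b)] $b\in QC_p$, $m_k$ tends to a constant a.e., and $\sup_{|x|\ge1}|m_k'(x)|\to0$.
\end{enumerate}
Moreover, $[\phi I,W^0(b)]$ is compact for $\phi\in C_c^\infty$ and $b\in QC_p+\C\chi_+$.
\end{lemma}
\begin{proof}
By the Riesz--Thorin and Krasnosel'skii interpolation theorems, we may take $p=2$. The operators $Fm_kF^{-1}$ are Calder\'on--Zygmund operators with uniform constants. So \eqref{eq:CRW} allows us to approximate $b$ in $BMO$.

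In case (a), approximate $b$ by its Fej\'er means. Then $W^0(b)$ enlarges supports by at most some $R$. It is block tridiagonal for a partition of $\R$ into intervals of length $2R$. Subtracting a constant from $m_k$ in each block gives $\|[m_kI,W^0(b)]\|\le CR\|m_k'\|_\infty\|b\|_\infty$.

In case (b), we may assume that $W^0(b)$ is convolution with $\kappa\in C_c^\infty$. The commutator has the kernel $\kappa(x-y)(m_k(x)-m_k(y))$. The part where $x,y\ge1$ or $x,y\le-1$ tends to zero by Young's inequality. The rest is supported in a fixed bounded set and tends to zero in the Hilbert--Schmidt norm.

The same approximation gives the compactness for $b\in QC$. For $b=\chi_+$, the kernel of the commutator is square integrable.
\end{proof}

\begin{lemma}\label{le:lim}
The following limits exist *-strongly along $\cU$.
\begin{enumerate}
\item[(a)] If $b\in[PC,VMO]_p$, $\lambda\in\R$, and $r_n\to\infty$, then $W^0(b(\lambda+\cdot/r_n))$ tends to $b_r^-(\lambda)P_\R+b_r^+(\lambda)Q_\R$, where
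\[
b_r^\pm(\lambda):=\lim_\cU\int_0^1b(\lambda\pm\xi/r_n)\,d\xi.
\]
\item[(b)] If $b\in QC_p+\C\chi_+$ and $r_n\to0$, then $W^0(b(\cdot/r_n))$ tends to a linear combination of $P_\R$ and $Q_\R$, and $U_n^{-1}W^0(b)U_n=W^0(b(\cdot-n))$ tends to a multiple of $I$.
\end{enumerate}
\end{lemma}
\begin{proof}
The mean oscillation of a $VMO$ function is small on short intervals. That of a $QC$ function is also small on long intervals and on distant ones. Hence the symbols converge boundedly and in $L^1_{\rm loc}$ to functions of the stated form; this property survives products and uniform limits. The lemma follows for $p=2$. For other $p$, use H\"older's inequality and the invariance of the $\cM_s$ norm under affine changes of variable.
\end{proof}

\subsection{Band approximation on the logarithmic scale}
Throughout, either $\bA\in\cA$ and $\ell(x)=\log\sqrt{1+x^2}$, or $\bA\in\cA'$ and $\ell(x)=\log|x|$. Put $\ell_c:=\ell(\cdot-c)$.

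\begin{lemma}\label{le:band}
For each $\varepsilon>0$ there is $R$ with the following property. For all $\tau$ and $c$, there is an operator $B$ such that $\|B\|\le\|\bA\|$, $\|A_\tau-B\|\le\varepsilon$, and $\chi_EB\chi_{E'}I=0$ whenever $\operatorname{dist}(\ell_c(E),\ell_c(E'))>R$.
\end{lemma}
\begin{proof}
We claim that
\begin{equation}\label{eq:cont}
\sup_{\tau,c}\|e^{is\ell_c}A_\tau e^{-is\ell_c}I-A_\tau\|\to0\qquad(s\to0).
\end{equation}
The sequences with this property form a closed algebra containing all sequences of multiplication operators. Let $p=2$. For $W^0(b)$ with $b\in VMO$, respectively $b\in QC$, \eqref{eq:cont} follows from Lemma~\ref{le:comm} and translation invariance. For the operators \eqref{eq:jump} it follows from \eqref{eq:CRW}, because $\|e^{is\ell}\|_{BMO}\le2|s|\,\|\ell\|_{BMO}$. So it holds for all admissible symbols on $L^2$, and by interpolation on $L^p$.

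Now use Fej\'er averaging, as for ordinary band-dominated operators \cite{RRS}. Let $k_R$ be the Fej\'er kernel with spectrum $[-R,R]$, and put $B:=\int e^{is\ell_c}A_\tau e^{-is\ell_c}k_R(s)\,ds$. By \eqref{eq:cont}, $B\to A_\tau$ uniformly in $\tau,c$ as $R\to\infty$. The support property is immediate when $\ell_c$ is replaced by a simple function, and follows in general by dominated convergence.
\end{proof}

\section{Algebraization}\label{s:alg}
\subsection{The ultrapower}
Let $\bX$ be the Banach space of bounded sequences $f=(f_n)\subset X$ with $\|f\|:=\lim_\cU\|f_n\|$, taken modulo null sequences. Its natural pairing with the analogous space for $q$ is norming. A bounded sequence of operators $(T_n)$ acts on $\bX$ with norm $\lim_\cU\|T_n\|$. We identify vectors and operators in $X$ with constant sequences.

The weak limit along $\cU$ is a contractive projection $\fM$ of $\bX$ onto $X$. It commutes with every *-strongly convergent sequence. If $K$ is compact on $X$, then $K=K\fM=\fM K$.

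Let $O\subset\R$ be open. Since $\|f\|^p$ is additive over disjoint sets, the projections $\chi_EI$ converge strongly on $\bX$ as the compact set $E$ exhausts $O$. Call the limit $\Theta_O$. It is also a strong limit of multiplications by functions from $C_c^\infty(O)$. Thus an operator commuting with $C_c^\infty$ commutes with every $\Theta_O$. On $X$ we have $\Theta_O=\chi_OI$.

\subsection{Frames and local operators}
A \emph{frame} is a sequence $g=(\tau_n,x_n,r_n)$ with $\tau_n\to\infty$ and $r_n>0$, of one of the following types, the sign being independent of $n$:
\[
\begin{array}{l|c|c|c|c}
 & x_n & r_n & O^{\ins} & O^{\out}\\ \hline
\text{fine} & \pm\tau_n & r_n\equiv1\ \text{ or }\ r_n\to0 & \R_\mp & \R_\pm\\
\text{intermediate} & \pm\tau_n & r_n\to\infty,\ r_n/\tau_n\to0 & \R_\mp & \R_\pm\\
\text{global} & 0 & \tau_n & (-1,1) & \R\setminus[-1,1]\\
\text{exterior} & 0 & r_n/\tau_n\to\infty & \emptyset & \R\setminus\{0\}
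\end{array}
\]
Put $G_n:=V_{x_n}Z_{r_n}$. Then $\pi_g(\bA):=(G_n^{-1}A_{\tau_n}G_n)$ defines a contractive representation on $\bX$. For $\sharp\in\{\ins,\out\}$, write $\Theta^\sharp:=\Theta_{O^\sharp}$ and $\chi^\sharp:=\chi_{O^\sharp}$. Put $\Theta_g:=\Theta^\ins+\Theta^\out$ and $\bX_g:=\Theta_g\bX$. For each fixed $\rho>0$,
\begin{equation}\label{eq:P}
\pi_g(\bP)\Theta^\ins=\Theta^\ins,\qquad \pi_g(\bP)\Theta^\out=0=\pi_g(P_\rho)\Theta^\out .
\end{equation}

\begin{lemma}\label{le:red}
If $\bA\in\cA$ and $g$ is not fine, or if $\bA\in\cA'$, then $\pi_g(\bA)$ commutes with $\Theta_g$. If $\bA\in\cA$ and $r_n\equiv1$, then $\pi_g(\bA)$ commutes with $\Theta_\R$.
\end{lemma}
\begin{proof}
Given $c_n\in\R$, let $\theta_L$ be the projection on $\bX$ defined by the characteristic functions of the sets $\{t:|\ell_{c_n}(x_n+r_nt)-\log r_n|\le L\}$. By Lemma~\ref{le:band}, $\pi_g(\bA)$ is a norm limit of operators $B$ with $\theta_{L+2R}B\theta_L=B\theta_L$ and $\theta_LB\theta_{L+2R}=\theta_LB$. So it commutes with the strong limit of $\theta_L$ as $L\to\infty$. For nonglobal frames, take $c_n=x_n$; with the appropriate $\ell$, the limit is the required projection. For global frames, $\Theta_g$ is the product of the two limits obtained from $c_n=\pm\tau_n$.
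\end{proof}

Accordingly, put $\bA_g:=\pi_g(\bA)|\bX_g$. The operators $\pi_g(\bA)|\Theta_\R\bX$ with $r_n\equiv1$ are called the \emph{boundary operators} of $\bA$. If one of all these operators is invertible, then, by the pairing, its counterpart for $\bA^*$ is bounded below.

Call a coefficient $a$ \emph{rich} if $a(\cdot+x_n)$ converges in $L^\infty_{\rm loc}$ along $\cU$ whenever $|x_n|\to\infty$. All functions in $[PC,BUC,L_0^\infty]$ are rich. For rich coefficients, the boundary operators reduce to the classical limit operators.

\begin{lemma}\label{le:rich}
Let $\mathfrak a$ consist of rich functions, $\bA\in\cA(\mathfrak a)$, and $g=(\tau_n,x_n,1)$. Then the *-strong limit $\fW_g(\bA):=\lim_\cU V_{-x_n}A_{\tau_n}V_{x_n}$ exists. It is invertible on $X$ if and only if the boundary operator is invertible.
\end{lemma}
\begin{proof}
For the generators, the limit exists, commutes with $\Theta_\R$, and agrees with $\pi_g(\bA)$ on $\Theta_\R\bX$. Hence this holds for all $\bA$. An inverse of $\fW_g(\bA)$ therefore restricts to $\Theta_\R\bX$. Conversely, an inverse on $\Theta_\R\bX$ commutes with $\fM$ and restricts to $X$.
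\end{proof}

\subsection{A necessary condition for stability}
An operator $A$ is \emph{invertible at infinity} if $D_1AQ_\rho=Q_\rho=Q_\rho AD_2$ for some $\rho$ and some bounded $D_1,D_2$. Consider the condition
\begin{equation}\tag{I}\label{eq:I}
\fW_0(\bA)\text{ is invertible and }A_1\text{ is invertible at infinity.}
\end{equation}
For $(P_\tau AP_\tau+Q_\tau)$ and $(AP_\tau+Q_\tau)$ it says only that $A$ is invertible.

Let $A^\ins$ and $A^\out$ be the images under $\pi_g$ of the constant sequences $(\fW_0(\bA))$ and $(A_1)$. By \eqref{eq:P}, condition \eqref{eq:I} yields bounded operators $D_1^\sharp,D_2^\sharp$ on $\bX$ with
\begin{equation}\label{eq:D}
D_1^\sharp A^\sharp\Theta^\sharp=\Theta^\sharp=\Theta^\sharp A^\sharp D_2^\sharp\qquad(\sharp\in\{\ins,\out\}).
\end{equation}

\begin{lemma}\label{le:I}
Every stable $\bA\in\cA$ satisfies \eqref{eq:I}. If \eqref{eq:I} holds, then $\bA_g$ is invertible for every exterior frame.
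\end{lemma}
\begin{proof}
The *-strong limit of a stable sequence is invertible. By Lemma~\ref{le:band}, $\|Q_\rho A_\tau P_\sigma\|+\|P_\sigma A_\tau Q_\rho\|\to0$ as $\rho\to\infty$. Hence the closed space of operators $K$ with $\|KQ_\rho\|+\|Q_\rho K\|\to0$ is invariant under multiplication by members of sequences from $\cA$. It contains $K:=A_1-A_\tau$, since this is so for the generators. If $A_\tau$ is invertible and $\rho$ is large, take $D_1=(A_\tau+KQ_\rho)^{-1}$ and $D_2=(A_\tau+Q_\rho K)^{-1}$.

For an exterior frame, $\Theta_g=\Theta^\out$, and \eqref{eq:P} gives $\bA_g=A^\out|\bX_g$. Apply \eqref{eq:D} and Lemma~\ref{le:red}.
\end{proof}

\section{Localization}\label{s:loc}
\subsection{Localization of the lower norm}
Put $\nu(T):=\inf_{\|f\|=1}\|Tf\|$.

\begin{lemma}\label{le:cut}
For each $\varepsilon>0$ there is $L$ such that, for all $\tau$, $c$, and $f\ne0$, there is a multiple $f'=mf\ne0$ of $f$ by a bounded scalar function for which $\ell_c$ has oscillation at most $2L$ on $\{f'\ne0\}$ and
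\[
\|A_\tau f'\|/\|f'\|\le\|A_\tau f\|/\|f\|+\varepsilon .
\]
\end{lemma}
\begin{proof}
Take $R$ and $B$ from Lemma~\ref{le:band} for $\varepsilon/3$. Choose a Lipschitz function $\psi\ge0$ supported in $[-1,1]$ with $\sum_{k\in\mathbb Z}\psi(\cdot-k)^p=1$. For $L\ge6R$, put $m_k:=\psi(\ell_c/L-k)$.

The operator $B$ is block tridiagonal with respect to the sets $E_j:=\ell_c^{-1}[2Rj,2R(j+1))$. On $E_j^*:=E_{j-1}\cup E_j\cup E_{j+1}$, at most four of the $m_k$ are nonzero, and each has oscillation $O(R/L)$. Hence
\[
\sum_k\|\chi_{E_j}[B,m_kI]f\|^p\le(CR/L)^p\|B\|^p\|\chi_{E_j^*}f\|^p.
\]
Summing over $j$ and using Minkowski's inequality, we get for large $L$
\[
\Big(\sum_k\|A_\tau m_kf\|^p\Big)^{1/p}\le\|A_\tau f\|+\varepsilon\|f\|.
\]
Since $\sum_k\|m_kf\|^p=\|f\|^p$, one of the functions $m_kf$ will do.
\end{proof}

\subsection{The local principle}
\begin{theorem}\label{th:loc}
For $\bA\in\cA$, let $\mathfrak T$ consist of the boundary operators and the operators $\bA_g$ for all frames that are not fine. For $\bA\in\cA'$, one may instead let $\mathfrak T$ consist of the operators $\bA_g$ for all frames. In either case,
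\[
\liminf_{\tau\to\infty}\nu(A_\tau)=\min_{T\in\mathfrak T}\nu(T),
\]
and $\bA$ is stable if and only if every $T\in\mathfrak T$ is invertible.
\end{theorem}
\begin{proof}
We follow the idea of \cite{LS}, with $\ell=\log\sqrt{1+x^2}$ in the first case and $\ell=\log|x|$ in the second. Let $\delta$ be the lower limit. Clearly $\nu(T)\ge\delta$ on $\mathfrak T$. Choose $\tau_n\to\infty$ and unit vectors $f_n$ with $\delta_n:=\|A_{\tau_n}f_n\|\to\delta$.

Let $L_k$ correspond to $\varepsilon=2^{-k}$ in Lemma~\ref{le:cut}. Starting from $f_n$, apply that lemma successively for $k=n,n-1,\dots,1$, each time first with $c=\tau_n$ and then with $c=-\tau_n$. After normalization, we obtain unit vectors $f_{n,k}$ with
\[
\|A_{\tau_n}f_{n,k}\|\le\delta_n+2^{2-k}.
\]
The sets $E_{n,k}:=\{f_{n,k}\ne0\}$ increase with $k$, and both functions $\ell_{\pm\tau_n}$ have oscillation at most $2L_k$ on $E_{n,k}$.

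Pick $y_n\in E_{n,1}\setminus\{\pm\tau_n\}$. By symmetry and passage to a subsequence, we may assume that $y_n\ge0$ and that $d_n:=\exp\ell(y_n-\tau_n)$ and $d_n/\tau_n$ have limits $d,\kappa\in[0,\infty]$. Define
\[
g:=\begin{cases}
(\tau_n,\tau_n,1)&\text{if }0<d<\infty,\\
(\tau_n,\tau_n,d_n)&\text{if }d\in\{0,\infty\}\text{ and }\kappa=0,\\
(\tau_n,0,\tau_n)&\text{if }0<\kappa<\infty,\\
(\tau_n,0,d_n)&\text{if }\kappa=\infty.
\end{cases}
\]
The value $d=0$ occurs only for $\ell=\log|x|$. In the third line, both numbers $|y_n\pm\tau_n|$ are comparable to $\tau_n$.

Fix $k$. Since $y_n\in E_{n,k}$, the functions $G_n^{-1}f_{n,k}$ are supported, for large $n$, in a fixed compact subset of $O^\ins\cup O^\out$. The exception is the first line with the first choice of $\ell$, where they are supported in a fixed compact subset of $\R$. So they define a unit vector in the domain of an operator $T\in\mathfrak T$ that does not depend on $k$. Thus $\nu(T)\le\delta+2^{2-k}$ for all $k$, which proves the formula.

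If $\bA$ is stable, then $\pi_g(\bA)$ is invertible, and by Lemma~\ref{le:red} so is every $T\in\mathfrak T$. For the converse, apply the formula to $\bA$ and $\bA^*$.
\end{proof}

\section{Invertibility of the local operators: arbitrary coefficients}\label{s:eff}
\subsection{Linear sequences}
Call $\bA$ \emph{linear} if
\[
A_\tau=B_\tau+W^0(b)C_\tau,\qquad B_\tau=a_1P_\tau+a_2Q_\tau,\qquad C_\tau=a_3P_\tau+a_4Q_\tau,
\]
where the $a_j$ are bounded matrix functions and the entries of the matrix $b$ lie in $VMO_p+\C\chi_+$. If they lie in $QC_p+\C\chi_+$, say that $\bA$ is \emph{of $QC$ type}.

\begin{remark}\label{re:lin}
Consider any finite sum of products of $P_\tau$, bounded multiplications, and operators $W^0(b)$, where $b$ is a step function or $b\in VMO_p$ (respectively, $b\in QC_p$). Its stability is equivalent to that of a linear sequence (respectively, one of $QC$ type) with a larger $N$. This is the classical linear dilation: remove the step functions by \eqref{eq:jump}, and then shorten the products one at a time by
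\[
\begin{pmatrix}T+T'T''&0\\0&I\end{pmatrix}=
\begin{pmatrix}I&-T'\\0&I\end{pmatrix}
\begin{pmatrix}T&T'\\-T''&I\end{pmatrix}
\begin{pmatrix}I&0\\T''&I\end{pmatrix}.
\]
\end{remark}

\subsection{Effective coefficients}
Let $\bA$ be linear and let $g$ be a frame. If $g$ is fine, assume that $\bA$ is of $QC$ type. Write
\[
A:=\pi_g(\bA)=B+WC,\qquad A^\sharp=B^\sharp+WC^\sharp .
\]
By Lemma~\ref{le:lim}, the sequence $W$ has a *-strong limit $W_g$. It equals $W^0(b)$ if $r_n\equiv1$, and otherwise it is a combination of $P_\R$ and $Q_\R$ with constant matrix coefficients. Put
\[
\bX_g^0:=\{f\in\bX_g:Af\in X\},\qquad \Gamma f:=(\fM Bf,\fM Cf),\qquad \cR_g:=\Gamma\bX_g^0 .
\]
As in $H$-convergence, $\cR_g$ records weak limits associated with solutions whose right-hand sides converge strongly. The next theorem shows that these weak limits are governed by a pointwise law.

\begin{theorem}\label{th:eff}
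Assume \eqref{eq:I}. There are bounded $N\times N$ matrix functions $\beta_g,\gamma_g$ such that $\psi\mapsto(\beta_g\psi,\gamma_g\psi)$ is an isomorphism of $X$ onto $\cR_g$. The operator $\bA_g$ is invertible if and only if the \emph{effective operator} $\beta_gI+W_g\gamma_gI$ is invertible on $X$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:comm}, for $\phi\in C_c^\infty$ the commutator $[\phi I,W]$ is given by a constant compact operator, possibly zero. So it is annihilated by $I-\fM$. Therefore $L:=(I-\fM)A$ and $L^\sharp:=(I-\fM)A^\sharp$ commute with $C_c^\infty$ and with $\Theta^\sharp$. The same is true of $\Gamma$. We have $\bX_g^0=\bX_g\cap\ker L$, and
\begin{equation}\label{eq:Af}
Af=v+W_gu\qquad(f\in\bX_g^0,\ \Gamma f=(v,u)).
\end{equation}
By \eqref{eq:P}, the operators $A,B,C$ agree with $A^\sharp,B^\sharp,C^\sharp$ on $\Theta^\sharp\bX$. By Lemma~\ref{le:lim}(b), $U_k^{-1}W_gU_k$ tends *-strongly along $\cU$ to a constant matrix $w$.

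\emph{Step 1.} For $f$ as in \eqref{eq:Af}, we have $\Theta^\sharp f\in\bX_g^0$, and \eqref{eq:D} gives
\begin{equation}\label{eq:low}
\|\chi^\sharp(v,u)\|\le c_1\|\Theta^\sharp f\|\le c_2\|\chi^\sharp v+W_g\chi^\sharp u\|.
\end{equation}
Thus $\Gamma$ is bounded below on $\bX_g^0$, and $\cR_g$ is closed. Being invariant under $C_c^\infty$, it is invariant under all scalar functions in $L^\infty$. Apply \eqref{eq:low} to $U_k(v,u)$ and pass to the limit in $k$. This shows that the map
\[
\Phi:\cR_g\to X,\qquad (v,u)\mapsto v+wu,
\]
is bounded below.

\emph{Step 2.} For $h\in\bX$, \eqref{eq:D} gives
\begin{equation}\label{eq:onto}
L\Theta^\sharp D_2^\sharp h=\Theta^\sharp L^\sharp D_2^\sharp h=(I-\fM)\Theta^\sharp h .
\end{equation}
Given $\psi\in X$, put $f^{(k)}:=D_2^\sharp U_k\psi$ and $(v_k,u_k):=(\fM B^\sharp f^{(k)},\fM C^\sharp f^{(k)})$. By \eqref{eq:onto}, $\Theta^\sharp f^{(k)}\in\bX_g^0$, so $\chi^\sharp(v_k,u_k)\in\cR_g$. Applying $\fM$ to \eqref{eq:D}, we get
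\[
\chi^\sharp(v_k+W_gu_k)=\chi^\sharp U_k\psi .
\]
Let $(v,u)$ be the weak limit along $\cU$ of the bounded sequence $U_k^{-1}(v_k,u_k)$. Then $\chi^\sharp(v,u)\in\cR_g$ and $\chi^\sharp(v+wu)=\chi^\sharp\psi$. Summing over $\sharp$, we see that $\Phi$ is onto.

The bounded operator $\Phi^{-1}:X\to X\times X$ commutes with all scalar multiplications. Hence it is multiplication by a pair $(\beta_g,\gamma_g)$ of bounded matrix functions.

\emph{Step 3.} By \eqref{eq:onto}, $L$ maps $\bX_g$ onto $(I-\fM)\bX_g$. So $A$ induces a bijection $\bX_g/\bX_g^0\to\bX_g/X$. Consequently, $\bA_g$ is bijective if and only if $A:\bX_g^0\to X$ is. By \eqref{eq:Af}, the composition of the latter map with $\Gamma^{-1}\Phi^{-1}$ is $\beta_gI+W_g\gamma_gI$.
\end{proof}

\begin{remark}\label{re:eff}
The pair $(\beta_g,\gamma_g)$ is unique up to a boundedly invertible right factor; the proof normalizes it by $\beta_g+w\gamma_g=I$. Since $L^\ins$ commutes with $\Theta^\ins$, we have $\Theta^\ins\bX_g^0=\Theta^\ins(A^\ins)^{-1}X$. Thus on $O^\ins$ the effective coefficients are determined by the weak operator limits of $G_n^{-1}a_j\fW_0(\bA)^{-1}G_n$, $j=1,3$, in which no truncation occurs. Corollary~\ref{co:sio} computes them for scalar singular integral operators.
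\end{remark}

\section{Homogenization of almost periodic coefficients}\label{s:hom}
\subsection{The two-scale operators}
Let $\Lambda$ be a subgroup of $\R$ and $e_\lambda(x):=e^{-i\lambda x}$. The algebra $AP^w_\Lambda$ of bounded Weyl almost periodic functions consists of those $a\in L^\infty$ that can be approximated by linear combinations of $e_\lambda$, $\lambda\in\Lambda$, in the seminorm
\[
\|a\|_w:=\limsup_{r\to\infty}\,\sup_x\frac1r\int_x^{x+r}|a(y)|\,dy .
\]
It always contains $L_0^\infty$. For $\Lambda=\R$ it contains $AP$, all bounded periodic functions, and functions such as $\operatorname{sign}(\cos x+\cos\sqrt2x)$.

Let $\R_B$ be the Bohr compactification of $\R$ with its Haar probability measure. By radial truncation, we may choose the approximants of $a$ in $AP=C(\R_B)$ and bounded by $\|a\|_\infty$. They converge in every $L^s(\R_B)$, $s<\infty$, to a bounded function $\widehat a$, which is invariant under the annihilator $\Lambda^\perp$.

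In this section $\bA\in\cA([PC,SO,AP^w_\Lambda])$, and $g$ is not fine. The coefficients are generated by $\chi_+$, $SO$, and $AP^w_\Lambda$. Put $Y:=L^p(\R\times\R_B,\C^N)$, and for $\psi\in X$ define
\[
\iota(\psi\otimes e_\lambda):=\big(\psi(t)e_\lambda(x_n+r_nt)\big)_{n}.
\]
Almost periodic functions have uniform mean values. So $\iota$ is isometric on step functions of $t$ whose values are trigonometric polynomials, and it extends to an isometry $Y\to\bX_g$.

The same holds for $q$, and the pairing is preserved. Duality therefore gives a contraction $\iota':\bX\to Y$ with $\iota'\iota=I$. The $\lambda$-th Fourier coefficient of $\iota'f$ is $\fM\pi_g(\overline{e_\lambda}I)f$. The projection $\Pi:=\iota\iota'$ commutes with $C_c^\infty$.

\begin{lemma}\label{le:model}
The projection $\Pi$ commutes with $\pi_g(\bA)$. The map $\fH_g(\bA):=\iota'\pi_g(\bA)\iota$ is a contractive homomorphism with $\fH_g(\bA^*)=\fH_g(\bA)^*$, and
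\begin{gather*}
\fH_g(\bP)=\chi^\ins I\otimes I,\qquad
\fH_g(W^0(b))=P_\R\otimes b_r^-+Q_\R\otimes b_r^+,\\
\fH_g(aI)=I\otimes\widehat aI\quad(a\in AP^w_\Lambda),\qquad
\fH_g(aI)=\lim_\cU a(\max\{\tau_n,r_n\})I\quad(a\in SO).
\end{gather*}
Here $b_r^\pm$ denotes the bounded multiplier $e_\lambda\mapsto b_r^\pm(\lambda)e_\lambda$ on $L^p(\R_B)$. Finally, $\fH_g(\chi_+I)$ equals $\chi_+I\otimes I$ if $x_n=0$, and $\chi_+(\pm1)I$ if $x_n=\pm\tau_n$.
\end{lemma}
\begin{proof}
For each generator $T$ and its stated image $H$, we check $\pi_g(T)\iota=\iota H$ on $\psi\otimes e_\lambda$, where $\psi$ is bounded and compactly supported. For $\bP$, $\chi_+$, and $SO$, the rescaled coefficients converge locally in measure. For $a\in AP$ the identity is clear. It extends to $AP^w_\Lambda$ because $\|\pi_g(aI)\iota(\psi\otimes e_\lambda)\|^p\le C_\psi\|a\|_\infty^{p-1}\|a\|_w$.

For convolutions, it follows from Lemma~\ref{le:lim}(a) and
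\[
G_n^{-1}W^0(b)G_n\big(e_\lambda(x_n+r_n\cdot)\psi\big)=e_\lambda(x_n+r_n\cdot)\,W^0(b(\lambda+\cdot/r_n))\psi .
\]
This holds for all $\psi\in X$. Taking $\psi\ne0$ in the range of $P_\R$ or $Q_\R$ shows that the multipliers $b_r^\pm$ are bounded.

So $\pi_g(\bA)$ preserves the range of $\Pi$. The same fact for $\bA^*$ shows that it preserves $\ker\Pi$.
\end{proof}

\subsection{Reduction to the two-scale operators}
\begin{lemma}\label{le:ker}
For $\phi\in C_c^\infty$, the commutator $[\phi I,\pi_g(\bA)]$ is compact on $\bX$ and vanishes on $\ker\Pi$. In particular, $b_r^--b_r^+$ is compact on $L^p(\R_B)$.
\end{lemma}
\begin{proof}
By the Leibniz rule, it suffices to consider $T:=[\phi I,\pi_g(W^0(b))]$. Let $p=2$. For $b\in VMO$ we have $T=0$ by Lemma~\ref{le:comm}(a). For $b=\chi_{(\eta,\infty)}$ we have
\[
T=\pi_g(e_\eta I)\,[\phi I,Q_\R]\,\fM\,\pi_g(\overline{e_\eta}I),
\]
which is compact and vanishes on $\ker\Pi$. This settles all $b\in[PC,VMO]$ for $p=2$.

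Now let $b$ also belong to $\cM_s$, with $p$ between $2$ and $s$. Let $\mathbb E$ be the averaging operator over a finite family of disjoint bounded intervals $J$. Let $k=\sum c_\lambda e_\lambda\ge0$ be a Bochner--Fej\'er polynomial of mean one. The operator
\[
R:=\sum c_\lambda\pi_g(e_\lambda I)\,\mathbb E\,\pi_g(\overline{e_\lambda}I)=\iota(\mathbb E\otimes(k*\cdot))\iota'
\]
has finite rank and vanishes on $\ker\Pi$. Its $n$-th term has the kernel $|J|^{-1}k(r_n(t-t'))$ on each square $J\times J$. By Schur's test, the norm of that term on $L^s$ is at most $1+o(1)$.

On $L^2$, a net of the self-adjoint contractions $\mathbb E\otimes(k*\cdot)$ tends strongly to $I$. Since $T=T\Pi$ is compact there, $\|T(I-R)\|\to0$ for the exponent $2$. Termwise interpolation gives $\|T(I-R)\|\to0$ for the exponent $p$, which proves the first assertion.

The second follows from $\iota'T\iota=[\phi I,P_\R]\otimes(b_r^--b_r^+)$ with $\phi\ne0$.
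\end{proof}

\begin{lemma}\label{le:two}
If \eqref{eq:I} holds, then $\bA_g$ is invertible if and only if $\fH_g(\bA)$ is.
\end{lemma}
\begin{proof}
By Lemmas~\ref{le:model} and~\ref{le:ker}, the three summands in
\begin{equation}\label{eq:split}
\bX_g=\iota Y\dotplus\Theta^\ins\ker\Pi\dotplus\Theta^\out\ker\Pi
\end{equation}
are invariant under the whole algebra. On $\Theta^\sharp\ker\Pi$ we have $\pi_g(\bA)=A^\sharp$, since this holds for the generators by \eqref{eq:P}. By \eqref{eq:D}, $A^\sharp$ is bounded below on this subspace. It is also onto: $h\in\Theta^\sharp\ker\Pi$ is the image of $\Theta^\sharp(I-\Pi)D_2^\sharp h$.
\end{proof}

\subsection{Consequences of the invertibility of the boundary operators}
In this subsection, assume that all boundary operators of $\bA$ are invertible.

\begin{lemma}\label{le:half}
For any sequences $\tau_n\to\infty$ and $r_n\to\infty$, the formulas of Lemma~\ref{le:model} for $x_n=\pm\tau_n$, with $O^\ins=\R_\mp$ and with $a\in SO$ sent to $\lim_\cU a(\tau_n)$, define homomorphisms $\fH^\pm_{\tau,r}$. The operators $\fH^\pm_{\tau,r}(\bA)$ are invertible. In particular, $\fH_g(\bA)$ is invertible for every intermediate frame.
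\end{lemma}
\begin{proof}
Consider the double sequence $(\tau_n,\pm\tau_n,r_m)$ and the iterated limit $\lim_{m,\cU}\lim_{n,\cU}$, which is a limit along an ultrafilter on $\N^2$. Along it, $r_m\to\infty$ and $r_m/\tau_n\to0$. So the proof of Lemma~\ref{le:model} applies without change and produces $\fH^\pm_{\tau,r}$.

Let $y=\sum\psi_j\otimes e_{\lambda_j}$ be a finite sum with compactly supported $\psi_j$, and put $y_{m,n}(t):=\sum\psi_j(t)e_{\lambda_j}(\pm\tau_n+r_mt)$. For fixed $m$, the sequence $(Z_{r_m}y_{m,n})_n$ lies in $\Theta_\R\bX$. If $c>0$ is the lower norm of the boundary operator for $(\tau_n,\pm\tau_n,1)$, then
\[
\|\fH^\pm_{\tau,r}(\bA)y\|=\lim_{m,\cU}\lim_{n,\cU}\|A_{\tau_n}V_{\pm\tau_n}Z_{r_m}y_{m,n}\|\ge c\|y\|.
\]
The same argument applies to $\bA^*$.
\end{proof}

For $\eta\in\R$, let $Y_\eta$ be the closed span of the functions $\psi\otimes e_\lambda$ with $\lambda\in\eta+\Lambda$. Averaging over $\Lambda^\perp$ against $\overline{e_\eta}$ gives a contractive projection $E_\eta$ of $Y$ onto $Y_\eta$. It commutes with $\fH_g(\bA)$ and $\fH^\pm_{\tau,r}(\bA)$. Put
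\[
\fH_{g,\eta}(\bA):=\fH_g(\bA)|Y_\eta .
\]

\begin{lemma}\label{le:fiber}
If $g$ is global and $\fH_{g,\eta}(\bA)$ is invertible for every $\eta\in\R$, then $\fH_g(\bA)$ is invertible.
\end{lemma}
\begin{proof}
For a finite set $\cF\subset\R/\Lambda$, put $Y^\cF:=\bigcap_{\eta\in\cF}\ker E_\eta$. In the algebra of operators commuting with all $E_\eta$, those with $\|T|Y^\cF\|\to0$ as $\cF$ increases form a closed ideal.

A bounded net in $L^p(\R_B)$ whose Fourier coefficients vanish on larger and larger finite sets is weakly null. Since $b_r^--b_r^+$ is compact, $I\otimes(b_r^--b_r^+)$ lies in this ideal. Hence, modulo the ideal, $\chi_\pm(t)I$ commutes with $\fH_g(\bA)$ and with $H^\pm:=V_{\pm1}\fH^\pm_{\tau,\tau}(\bA)V_{\mp1}$. It follows that
\[
\chi_\pm\fH_g(\bA)\equiv H^\pm\chi_\pm I,
\]
because both sides are homomorphisms into the quotient algebra that agree on the generators.

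By Lemma~\ref{le:half}, $\fH_g(\bA)$ is therefore bounded below on some $Y^\cF$. As $Y$ is the direct sum of $Y^\cF$ and finitely many $Y_\eta$, it is bounded below on $Y$. The same holds for its adjoint.
\end{proof}

\begin{lemma}\label{le:out}
If $\bA\in\cA([PC,SO,AP,L_0^\infty])$, then $\pi_g(\bA)$ is bounded below on $\Theta^\out\ker\Pi$.
\end{lemma}
\begin{proof}
By Lemma~\ref{le:ker}, it suffices to consider $\Theta_O\ker\Pi$ for a component $O$ of $O^\out$, say $O\subset\R_+$. The sequence $\bA$ lies in a closed subalgebra generated by countably many of the generators. If $g$ is not exterior, put $y_n:=\tau_n$. If $g$ is exterior, choose $y_n\to\infty$ with $y_n/r_n\to0$ so slowly that $a(y_n)-a(r_n)\to0$ for each $a\in SO$ among these generators.

Let $h:=(y_n,y_n,1)$ and consider the homomorphism
\[
\bA\mapsto\big(G_n^{-1}V_{y_n}\fW_h(\bA)V_{-y_n}G_n\big).
\]
It agrees with $\pi_g$ on convolutions. On the other generators of the subalgebra, the two agree after restriction to $\Theta_O\bX$; for $a\in AP$ this is because $a(\cdot+y_n)$ converges uniformly on $\R$ along $\cU$. Hence their values at $\bA$ agree on the invariant subspace $\Theta_O\ker\Pi$. Finally, $\fW_h(\bA)$ is invertible by Lemma~\ref{le:rich}.
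\end{proof}

\section{Main results and some corollaries}\label{s:main}
\subsection{Main results}
\begin{theorem}\label{th:main}
Let $\bA\in\cA$, with arbitrary bounded coefficients.
\begin{enumerate}
\item[(a)] The sequence $\bA$ is stable if and only if \eqref{eq:I} holds, the boundary operators are invertible, and $\bA_g$ is invertible for every intermediate or global frame. In that case, with $\mathfrak T$ as in Theorem~\ref{th:loc},
\[
\limsup_{\tau\to\infty}\|A_\tau^{-1}\|=\max_{T\in\mathfrak T}\|T^{-1}\|.
\]
\item[(b)] If $\bA$ is linear, then in this criterion $\bA_g$ may be replaced by the operator $\beta_gI+W_g\gamma_gI$ on $X$.
\item[(c)] If $\bA$ is linear of $QC$ type, then it is stable if and only if \eqref{eq:I} holds and $\beta_gI+W_g\gamma_gI$ is invertible on $X$ for every fine, intermediate, or global frame.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) follows from Theorem~\ref{th:loc} and Lemma~\ref{le:I}. Theorem~\ref{th:eff} then gives (b). For (c), use the second family in Theorem~\ref{th:loc}.
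\end{proof}

By Remark~\ref{re:lin}, parts (b) and (c) cover the finite sums of products described there.

\begin{theorem}\label{th:weyl}
A sequence $\bA\in\cA([PC,SO,AP^w_\Lambda])$ is stable if and only if the following conditions hold:
\begin{enumerate}
\item[(a)] $\fW_0(\bA)$ and all boundary operators are invertible;
\item[(b)] $\fH_{g,\eta}(\bA)$ is invertible for every global frame $g$ and every $\eta\in\R$;
\item[(c)] $A_1$ is invertible at infinity.
\end{enumerate}
Condition \textup{(c)} is automatic for $(P_\tau AP_\tau+Q_\tau)$. If also $\bA\in\cA([PC,SO,AP,L_0^\infty])$, then \textup{(c)} can be omitted, and the boundary operators can be replaced by the operators $\fW_g(\bA)$.
\end{theorem}
\begin{proof}
Necessity follows from Theorem~\ref{th:main}(a) and Lemma~\ref{le:two}. Conversely, assume (a) and (b). By Lemmas~\ref{le:half} and~\ref{le:fiber}, $\fH_g(\bA)$ is invertible for all intermediate and global frames. If (c) holds too, Lemma~\ref{le:two} and Theorem~\ref{th:main}(a) give stability.

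Now let the coefficients lie in $[PC,SO,AP,L_0^\infty]$, and assume only (a) and (b). For an exterior frame $g$, put $g':=(r_n,0,r_n)$. Inspection of the generators shows that $\fH_g(\bA)$ is the *-strong limit of $Z_\rho^{-1}\fH_{g'}(\bA)Z_\rho$ as $\rho\to\infty$. Hence it is invertible.

So for every frame that is not fine, $\bA_g$ is bounded below on the first summand in \eqref{eq:split}. It is bounded below on the second because $\fW_0(\bA)$ is invertible, and on the third by Lemma~\ref{le:out}. By Lemma~\ref{le:rich}, the hypotheses also hold for $\bA^*$. The formula in Theorem~\ref{th:loc}, applied to $\bA$ and $\bA^*$, gives stability.
\end{proof}

\subsection{Piecewise continuous coefficients}
For $PC$ coefficients take $\Lambda=\{0\}$, so that $Y_\eta\cong X$. For the symbols of \cite{KMS}, the operators $\fW_g(\bA)$ and $\fH_{g,\eta}(\bA)$ are the strong limits
\[
\fW_{\pm1}(\bA)=\lim_{\tau\to\infty}V_{\mp\tau}A_\tau V_{\pm\tau},\qquad
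\fH_\eta(\bA)=\lim_{\tau\to\infty}Z_\tau^{-1}U_\eta A_\tau U_\eta^{-1}Z_\tau .
\]
By Theorem~\ref{th:weyl}, stability is equivalent to the invertibility of these operators and of $\fW_0(\bA)$ (compare \cite{MSS17}). These are conditions (a) and (b) of \cite[Theorem~11.1]{KMS}. Condition (c) of that theorem involves the lens
\[
\fL_p:=\{0,1\}\cup\Big\{z\ne0,1:\frac{2\pi}{\max\{p,q\}}\le\arg\frac z{z-1}\le\frac{2\pi}{\min\{p,q\}}\Big\},
\]
which is the spectrum of $P_{(-1,1)}$ on $L^p(-1,1)$ \cite[Chap.~9]{GK}.

\begin{remark}
For $p\ne2$, that third condition is not necessary for stability. Put $b_\alpha(\xi):=\exp(\pi i\alpha(1+\tanh\xi))$ for real $\alpha$. The Wiener--Hopf operator with symbol $b_\alpha$ is invertible exactly when $\alpha$ lies in an open interval $J\ni0$ whose endpoints have moduli $1/p$ and $1/q$ \cite{Du}. Choose $\alpha\in J$ with $|\alpha|=\min\{1/p,1/q\}$, and put
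\[
A:=W^0(b_\alpha)\chi_-I+W^0(b_{\alpha/2})\chi_+I .
\]
For its finite sections, the invertibility of $\fW_{-1},\fW_0,\fW_1$ amounts to $\alpha,-\alpha/2\in J$, which holds. The operators $\fH_\eta$ are invertible multiplications. So the sequence is stable. But $z+e^{2\pi i\alpha}(1-z)$ has a zero in $\fL_p$, which violates the third condition.
\end{remark}

\subsection{Finite sections with almost periodic coefficients}
Let $A$ lie in the closed operator algebra generated by the coefficients in $[SO,AP^w_\R]$ and the symbols in $[PC,VMO]_p$. For a global frame $g$, Lemma~\ref{le:model} gives
\[
\fH_g(A)=P_\R\otimes A_g^-+Q_\R\otimes A_g^+ .
\]
The operators $A_g^\pm$ on $L^p(\R_B,\C^N)$ arise from $A$ by replacing $a\in AP^w_\R$ with $\widehat a$, $a\in SO$ with $\lim_\cU a(\tau_n)$, and $W^0(b)$ with $b_\tau^\pm$.

\begin{corollary}
The finite section method applies to $A$ if and only if $A$ and the boundary operators of $(P_\tau AP_\tau+Q_\tau)$ are invertible, and $zA_g^-+(1-z)A_g^+$ is invertible for every global frame $g$ and every $z\in\fL_p$. For $p=2$ the last condition can be omitted.
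\end{corollary}
\begin{proof}
We may assume that $A$ is invertible. Then so are $\fH_g(A)$ and $A_g^\pm$. By Lemma~\ref{le:ker}, $K:=(A_g^+)^{-1}(A_g^--A_g^+)$ is compact. The image of the finite section sequence under $\fH_g$ is invertible if and only if $I+P_{(-1,1)}\otimes K$ is.

The nonzero spectrum of $P_{(-1,1)}\otimes K$ consists of the nonzero products $zk$ with $z\in\fL_p$ and $k\in\operatorname{sp}K$. One inclusion holds because $P_{(-1,1)}\otimes I$ and $I\otimes K$ commute. For the other, take tensor products of approximate eigenvectors of $P_{(-1,1)}$ with an eigenvector of $K$, or do the same for the adjoints. Thus the condition is that $I+zK$ be invertible for all $z\in\fL_p$. Apply Theorem~\ref{th:weyl} with $\Lambda=\R$.

For $p=2$, the spectrum of $P_{\R_-}$ is also $[0,1]=\fL_2$. So the same computation for $\fH^+_{\tau,\tau}$ derives the last condition from Lemma~\ref{le:half}.
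\end{proof}

\subsection{Singular integral operators with an arbitrary coefficient}
Let $N=1$ and $a\in L^\infty$, and suppose that $A=P_\R+Q_\R aI$ is invertible. By the theorems of Simonenko and Hunt--Muckenhoupt--Wheeden (see \cite{BS,GK}), $a^{-1}\in L^\infty$ and $a=a_+a_-$. Here $a_+$ and $a_-$ are outer in the upper and lower half-plane, $a_+/(t+i)\in H^p_+$, $a_-^{-1}/(t-i)\in H^p_-$, and $|a_+|^p$ is a Muckenhoupt weight. Hence $\log a_\pm\in BMO$. Put $h:=\log a_++\log a_-$.

Given a frame $g$, choose integers $k_n$ so that the functions $h_n(t):=h(x_n+r_nt)-2\pi ik_n$ have bounded means over $(0,1)$. They are then bounded in $L^2(dt/(1+t^2))$. Let $h_g$ be their weak limit along $\cU$.

\begin{corollary}\label{co:sio}
The finite section method applies to $A$ if and only if, for every fine, intermediate, or global frame $g$, the operator $P_J+Q_Je^{h_g}I$ is invertible on $L^p(J)$, where $J=O^\ins$.
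\end{corollary}
\begin{proof}
The sequence
\[
AP_\tau+Q_\tau=(P_\tau AP_\tau+Q_\tau)(I+Q_\tau AP_\tau)=I+Q_\R(a-1)P_\tau
\]
is linear of $QC$ type, and it is stable exactly when the finite sections are. Here $w=0$, so $\beta_g=1$, and $\gamma_g=0$ on $O^\out$. By Theorem~\ref{th:main}(c), it suffices to show that $\gamma_g=e^{h_g}-1$ on $O^\ins$.

Write $h_n=h_n^++h_n^-$, where $h_n^\pm$ are the rescaled functions $\log a_\pm$ up to constants, and $h_n^-(-i)=0$. This decomposition is orthogonal in $L^2(dt/(1+t^2))$. So $h_n^\pm$ converge weakly, and pointwise in their half-planes, to functions $h_g^\pm$ with sum $h_g$.

Put $\psi(t):=1/(t+i)$ and $f_n:=e^{-h_n^-}\psi$. Then $f_n-\psi\in H^p_-$ and $e^{h_n}f_n\in H^p_+$. Thus $G_n^{-1}AG_nf_n=\psi$, and $(f_n)$ is bounded in $L^p$. Pointwise convergence in the half-planes identifies the weak limits of $f_n$ and $e^{h_n}f_n$ as $e^{-h_g^-}\psi$ and $e^{h_g^+}\psi$. By Remark~\ref{re:eff},
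\[
\chi^\ins e^{-h_g^-}\psi\cdot(1,\,e^{h_g}-1)\in\cR_g .
\]
Since $e^{-h_g^-}\psi\ne0$ a.e., the claim follows.
\end{proof}

\subsection{The intermediate scales cannot be omitted}
\begin{theorem}\label{th:sharp}
There are bounded Lipschitz functions $a,c$ with $r^{-1}\int_{-r}^r(|a|+|c|)\to0$ as $r\to\infty$, and a number $\mu\in\R$, such that for every $p\in(1,\infty)$ the operator
\[
A:=(I+\mu aScI)(I+cSaI)
\]
and the sequence $\bA:=(P_\tau AP_\tau+Q_\tau)$ have the following properties: $A$ is invertible, all the operators $\fW_g(\bA)$ and $\fH_\eta(\bA)$ equal $I$, and $\bA$ is not stable.
\end{theorem}
\begin{proof}
Take nonzero real functions $\alpha\in C_c^\infty(-1,0)$ and $\gamma\in C_c^\infty(0,1)$, and put
\[
a(x):=\sum_{n\ge1}\alpha\big(2^{-n}(x-4^n)\big),\qquad c(x):=\sum_{n\ge1}\gamma\big(2^{-n}(x-4^n)\big).
\]
Since $ac=0$, the operators $aScI$ and $cSaI$ have square zero. So $A$ is invertible for every $\mu$.

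The derivatives of $a$ and $c$ vanish at infinity. Hence the limits of their translates are constants with product zero, and $\fW_g(\bA)=I$. The functions $a(\tau\cdot)$ and $c(\tau\cdot)$ tend to zero in $L^1_{\rm loc}$, so $\fH_\eta(\bA)=I$.

In the intermediate frame $(4^n,4^n,2^n)$, the operators $G_n^{-1}A_{\tau_n}G_n$ converge strongly to
\[
\chi_-(I+\mu\alpha S\gamma I)(I+\gamma S\alpha I)\chi_-I+\chi_+I=I+\mu K,\qquad K:=\alpha S\gamma^2S\alpha I .
\]
On $L^2$, the operator $K=(\gamma S\alpha I)^*(\gamma S\alpha I)$ is positive and nonzero, and its kernel is bounded and compactly supported. So it has an eigenvalue $\kappa>0$ with an eigenfunction lying in every $L^p$. For $\mu=-1/\kappa$ the strong limit is not injective, and $\bA$ is not stable.
\end{proof}

The functions $a$ and $c$ are Besicovitch almost periodic with $\widehat a=\widehat c=0$, and $\pi_g(\bA)\iota=\iota$ for all global frames. Thus Theorem~\ref{th:weyl} becomes false if the Weyl seminorm is replaced by the Besicovitch seminorm.

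\end{document}
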